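\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Uniqueness of topological solutions by sweeping]{A sweeping proof of the uniqueness of topological solutions for a skew-symmetric Chern--Simons system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the skew-symmetric Chern--Simons system
\begin{equation*}
\left\{
\begin{aligned}
&\Delta u_1+\frac1{\e^2}e^{u_2}(1-e^{u_1})=4\pi\sum_{k=1}^{N_1}\delta_{p_{k,1}}\\
&\Delta u_2+\frac1{\e^2}e^{u_1}(1-e^{u_2})=4\pi\sum_{k=1}^{N_2}\delta_{p_{k,2}}
\end{aligned}\right.
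\end{equation*}
on a flat torus or on the plane. Huang, Lee and Lin proved that for small $\e$ it has exactly one topological solution, which on the torus is the maximal solution. We give a short, self-contained proof. Dilating a topological solution around each vortex point and adding a constant produces a family of barriers, and the maximum principle does the rest. The proof uses no blow-up analysis, Pohozaev identity, moving planes or non-degeneracy theorem.
\end{abstract}

\maketitle

\section{Introduction}

The relativistic $[U(1)]^2$ Chern--Simons model of Kim et al.\ \cite{KLKLM} describes two Higgs fields $\phi_1,\phi_2$ coupled to two Abelian gauge fields. When the Chern--Simons interaction is purely mutual, its self-dual equations become, in the variables $u_i=\ln|\phi_i|^2$,
\begin{equation}\label{main}
\Delta u_i+\frac1{\e^2}e^{u_j}(1-e^{u_i})=4\pi\mu_i\quad\text{in }\Omega,
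\qquad \mu_i=\sum_{k=1}^{N_i}\delta_{p_{k,i}};
\end{equation}
see \cite{KLKLM,LPY} for the derivation. Here and below $\{i,j\}=\{1,2\}$, $\e>0$ is the coupling parameter, and $\Omega$ is $\R^2$ or a flat torus $\T^2$. The vortex points $p_{k,i}$ need not be distinct. We denote their set by $Z$ and put $\nu_i(p)=\mu_i(\{p\})$ and $N=N_1+N_2$. As usual, a solution is a pair $u=(u_1,u_2)$, smooth outside $Z$, such that $u_i-2\nu_i(p)\ln|x-p|$ is smooth near each $p\in Z$. If $\mu_1=\mu_2$ and $u_1=u_2$, then \eqref{main} is the scalar Chern--Simons--Higgs equation.

Topological solutions are defined as follows.
\begin{itemize}
\item[{\bf a.}] On $\R^2$, a solution is \emph{topological} if $u(x)\to(0,0)$ as $|x|\to\infty$.
\item[{\bf b.}] On $\T^2$, a family or sequence of solutions $u_\e$ is \emph{topological} if $u_\e\to(0,0)$ a.e.\ as $\e\to0$.
\end{itemize}
Definition {\bf b} is asymptotic. To have a statement for each fixed $\e$, we use the condition
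\begin{equation}\label{T}
\big|\{u_1+u_2<-1\}\big|\le\tfrac12|\T^2|.\tag{T}
\end{equation}
Convergence a.e.\ implies convergence in measure, so every topological family satisfies \eqref{T} for small $\e$.

Lin, Ponce and Yang \cite{LPY} constructed topological solutions on the plane, and Lin and Prajapat \cite{LP} constructed maximal solutions on the torus. Uniqueness for small $\e$ is due to Huang, Lee and Lin \cite{HLL}. The purpose of this paper is to give a simpler proof of their two theorems, which we state in the following form.

\begin{theorem}\label{torus}
Let $\Omega=\T^2$. There is $\e_0>0$, depending on $\T^2$ and the points $p_{k,i}$, such that for every $\e\in(0,\e_0)$ the system \eqref{main} has exactly one solution $w_\e$ satisfying \eqref{T}. It is the maximal solution: every other solution $u$ satisfies $u_i<w_{\e,i}$ in $\T^2\setminus Z$ for $i=1,2$. The family $w_\e$ is topological, and every topological family coincides with it for small $\e$.
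\end{theorem}

\begin{theorem}\label{plane}
Let $\Omega=\R^2$. There is $\e_0>0$, depending on the points $p_{k,i}$, such that for every $\e\in(0,\e_0)$ the system \eqref{main} has exactly one topological solution.
\end{theorem}

For the scalar equation, uniqueness was obtained by Choe \cite{C}, who inverted the linearized operator at a superposition of radial solutions, and by Tarantello \cite{Ta}, who showed that topological solutions are strict local minimizers. The proof in \cite{HLL} blows up the normalized difference of two solutions. It identifies the limiting profile with the help of a Pohozaev identity and moving planes, and concludes by the following result of Chern, Chen and Lin.

\medskip
\noindent{\bf Theorem A} \cite{CCL}. {\it If $\Omega=\R^2$ and $Z=\{0\}$, the topological solution of \eqref{main} is unique, and the system linearized at it has no nonzero bounded solution.}
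\medskip

Huang and Lin \cite{HL} applied the same blow-up scheme to the scalar equation with collapsing vortices. Uniqueness for the system with sufficiently small or sufficiently large coupling is also treated by Chen and Chern \cite{CC}; we know that paper only from its abstract. None of these results is used below, and the uniqueness assertion of Theorem A comes out as a by-product (Remark \ref{rem}).

The idea of our proof is as follows. Let $w$ be a solution near a vortex point, placed at the origin, and let $W_i(x)=w_i(e^tx)+t$ with $t>0$. Then $W$ has the same singularities as $w$, and
\begin{equation}\label{idea}
-\e^2\Delta W_i=e^{W_j}(1-e^{W_i})+(e^t-1)e^{W_j}\qquad\text{for }x\ne0 .
\end{equation}
Thus $W$ is a strict supersolution, whatever the shape of $w$ in the vortex core. To treat all vortices at once, we cut the dilation off at a fixed distance from each of them. For a topological $w$ and $t\le1$, this adds to \eqref{idea} an error of size $\e^2t$. The error is located away from the vortices, where the last term of \eqref{idea} is at least a fixed multiple of $t$. For large $t$ the barrier lies above any given solution $u$. Since the system is cooperative in the range $u_i\le0$, we can decrease $t$ to $0$ and obtain $u\le w$. This gives uniqueness and maximality together. The only a priori information needed about $w$ is a bound on $w$ and its first two derivatives away from $Z$.

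The general tools are classical. Deforming a family of barriers until it touches a solution is the sweeping principle of McNabb and Serrin; see \cite{M,S}. The infinitesimal form of our barrier, $x\cdot\nabla w+\mathrm{const}$, is a familiar comparison function for radial solutions; see for example \cite{CFL}. The truncations in Lemma \ref{L1} are those of Boccardo and Gallou\"et \cite{BG}, and the mean value step in Lemma \ref{C2} also appears in \cite{HLL}. Existence is proved by the monotone scheme, as in \cite{CY,LP}. Our contribution is the use of the localized dilation to compare multi-vortex solutions directly.

Section 2 contains the estimates away from the vortices and the existence proof. In Section 3 we carry out the sweeping argument and prove Theorems \ref{torus} and \ref{plane}.

\section{Preliminaries}

We treat the two domains together. \emph{From now on, solutions on $\R^2$ are required to tend to $(0,0)$ at infinity, and condition \eqref{T} is void on $\R^2$.}

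The substitution $u(x)\mapsto u(rx)$ replaces $(\Omega,Z,\e)$ by $(\Omega/r,Z/r,\e/r)$ and preserves \eqref{T}. We may therefore assume that discs of radius $3$ are embedded in $\Omega$ and that the discs $B_3(p)$, $p\in Z$, are pairwise disjoint. Put
\[
\Omega_s=\{x\in\Omega:\operatorname{dist}(x,Z)\ge s\},\qquad F(a,b)=e^b(1-e^a).
\]
Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and define the background functions
\[
u_{0,i}(x)=\sum_{p\in Z}2\nu_i(p)\,\chi(|x-p|)\ln\frac{|x-p|}{2}\le0 .
\]
The function $u_{0,i}$ vanishes on $\Omega_2$ and is a nondecreasing function of $|x-p|$ in $B_3(p)$, and $e^{u_{0,i}}$ is smooth on $\Omega$. For every solution $u$, the difference $u_i-u_{0,i}$ is smooth and bounded on $\Omega$.

Every solution satisfies
\begin{equation}\label{neg}
u_1\le0,\qquad u_2\le0 .
\end{equation}
Otherwise some $u_i$ attains a positive maximum. Near the maximum point $\Delta u_i\ge0$, with strict inequality outside $Z$, which contradicts the strong maximum principle.

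We shall use the Sobolev inequality
\begin{equation}\label{sob}
\int_\Omega\phi^2\,dx\le S\Big(\int_\Omega|\nabla\phi|\,dx\Big)^2 .
\end{equation}
It holds for Lipschitz functions $\phi$ that have compact support in $\R^2$, or that vanish on at least half of $\T^2$. In the second case it follows from the Poincar\'e--Sobolev inequality $\|\phi-\bar\phi\|_{L^2}\le c\|\nabla\phi\|_{L^1}$, because the mean $\bar\phi$ satisfies $\frac12|\T^2|\,\bar\phi^2\le\|\phi-\bar\phi\|_{L^2}^2$. The constant $S$ is invariant under scaling. Below, $C$ denotes constants depending only on $N$ and $S$.

\begin{lemma}\label{L1}
If a solution $u$ satisfies \eqref{T}, then $\int_\Omega(|u_1|+|u_2|)\,dx\le C\e^2$.
\end{lemma}

\begin{proof}
Let $U=-u_1-u_2=|u_1|+|u_2|$. Adding the two equations gives $-\Delta U+g=4\pi(\mu_1+\mu_2)$, where
\[
\e^2g=e^{-U}\big[(e^{-u_1}-1)+(e^{-u_2}-1)\big]\ge Ue^{-U}.
\]
For $a,b>0$, the function $\phi=\min\{(U-a)_+/b,\,1\}$ is Lipschitz, has compact support, and equals $1$ near $Z$. Testing the equation with it, we get
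\begin{equation}\label{test}
b\int_\Omega|\nabla\phi|^2\,dx+\int_\Omega g\phi\,dx=4\pi N .
\end{equation}
Letting $a=b\to0$, we obtain $\int_\Omega Ue^{-U}dx\le4\pi N\e^2$ by Fatou's lemma. Hence
\[
I:=\int_{\{U\le2\}}U\,dx\le4\pi e^2N\e^2 .
\]
Next take $b=1$ and $a=k$, a positive integer, and put $m_k=|\{U>k\}|<\infty$. By \eqref{T}, inequality \eqref{sob} applies to $\phi$. Since $\nabla\phi=0$ a.e.\ outside $\{k<U\le k+1\}$, the Cauchy--Schwarz inequality and \eqref{test} give
\[
m_{k+1}\le\int_\Omega\phi^2\,dx\le A\,(m_k-m_{k+1}),\qquad A=4\pi NS .
\]
Summing over $k$ yields $\sum_{k\ge2}m_k\le Am_1$. The case $k=1$ yields
\[
m_1\le(1+A)(m_1-m_2)\le(1+A)I.
\]
Therefore
\[
\int_\Omega U\,dx\le I+2m_2+\sum_{k\ge2}m_k\le\big(1+3A(1+A)\big)I\le C\e^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{C2}
Let $\e\le1/2$ and let $u$ be a solution satisfying \eqref{T}. Then, for $i=1,2$ and $0<s\le1$,
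\[
|u_i|\le C\e^2/s^2\quad\text{in }\Omega_s,\qquad\qquad
|\nabla u_i|+|\nabla^2u_i|\le C\quad\text{in }\Omega_1 .
\]
\end{lemma}

\begin{proof}
By \eqref{neg}, $|u_i|=-u_i$ is subharmonic outside $Z$. The first estimate follows from Lemma \ref{L1} and the mean value inequality on discs of radius $s$.

Let $x\in\Omega_1$ and $\hat u(y)=u(x+\e y)$ for $y\in B_1(0)$. Then $|\hat u_i|\le C\e^2$ and $\Delta\hat u_i=-F(\hat u_i,\hat u_j)$. For $a,b\le0$ we have $|F(a,b)|\le|a|$ and $|\nabla F(a,b)|\le2$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT} gives $|\nabla\hat u_i|\le C\e^2$ in $B_{1/2}(0)$ for $i=1,2$. So the $C^1$ norm of $\Delta\hat u_i$ on this disc is at most $C\e^2$, and the interior Schauder estimate \cite[Theorem 4.6]{GT} gives $|\nabla^2\hat u_i(0)|\le C\e^2$. Scaling back proves the second estimate.
\end{proof}

Existence is known \cite{LPY,LP}. For small $\e$ it has a short proof, which we include for completeness.

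\begin{lemma}\label{exist}
For all sufficiently small $\e$, there is a solution satisfying \eqref{T}.
\end{lemma}

\begin{proof}
On $\T^2$ let $\theta=1/2$. On $\R^2$ let $\theta$ be a smooth positive function equal to $1/2$ outside $\Omega_2$ and to $1/|x|$ for large $|x|$. Put $\underline u_i=u_{0,i}-\theta<0$. Then $\Delta\underline u_i=4\pi\mu_i+h_i$, where $h_i$ is smooth and vanishes outside $\Omega_1$. On $\Omega_1$ the function $F(\underline u_i,\underline u_j)$ is continuous and positive. At infinity in $\R^2$ it behaves like $|x|^{-1}$, while $|h_i|=|x|^{-3}$. Hence, for small $\e$,
\begin{equation}\label{sub}
\e^2|h_i|\le F(\underline u_i,\underline u_j)\quad\text{in }\Omega .
\end{equation}

Let $K>0$ be the integrable fundamental solution of $1-\e^2\Delta$ on $\Omega$. For measurable pairs with $\underline u\le u\le0$ componentwise, define
\[
\Phi_i(u)=K*\big(u_i+F(u_i,u_j)-4\pi\e^2\mu_i\big).
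\]
The map $\Phi$ preserves order, because $a+F(a,b)$ is nondecreasing in both variables for $a,b\le0$. Clearly $\Phi(0)\le0$. Also $\underline u_i=K*(\underline u_i-\e^2h_i-4\pi\e^2\mu_i)$, so \eqref{sub} gives $\Phi(\underline u)\ge\underline u$. The iterates $\Phi^n(0)$ therefore decrease and stay above $\underline u$. By dominated convergence their limit $u$ is a fixed point of $\Phi$, so it solves \eqref{main} in the sense of distributions.

The functions $u_i-u_{0,i}$ have bounded Laplacian, and they are smooth by elliptic bootstrapping since the $e^{u_{0,i}}$ are smooth. On $\R^2$, the bounds $\underline u\le u\le0$ show that $u\to(0,0)$ at infinity. On $\T^2$, they show that $\{u_1+u_2<-1\}$ lies in the union of the discs $B_2(p)$, whose area is at most $\frac49|\T^2|$.
\end{proof}

\section{Proof of Theorems \ref{torus} and \ref{plane}}

Both theorems follow from one comparison result.

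\begin{proposition}\label{comp}
There is $\e_1>0$, depending only on $N$ and $S$, with the following property. If $\e<\e_1$, $w$ is a solution satisfying \eqref{T}, and $u$ is any solution, then $u_i\le w_i$ for $i=1,2$.
\end{proposition}

\begin{proof}
By Lemma \ref{C2}, we can choose $\e_1$ so that
\begin{equation}\label{good}
w_k\ge-1,\qquad|\nabla w_k|+|\nabla^2w_k|\le C\qquad\text{in }\Omega_1,\quad k=1,2 .
\end{equation}
Let $\varphi_t$, $t\ge0$, be the flow of the vector field
\[
X(x)=\sum_{p\in Z}\chi(|x-p|)\,(x-p).
\]
Each $\varphi_t$ is a diffeomorphism of $\Omega$. It fixes every point of $Z\cup\Omega_2$, and it moves the other points of $B_2(p)$ radially away from $p$. Moreover,
\begin{equation}\label{dil}
\varphi_t(x)=p+e^t(x-p)\quad\text{for }x\in B_{e^{-t}}(p)=\varphi_t^{-1}(B_1(p)).
\end{equation}
For $k=1,2$ define
\begin{align*}
z_k^t&=w_k\circ\varphi_t+t-u_k\\
&=t+(w_k-u_{0,k})\circ\varphi_t-(u_k-u_{0,k})+\big[u_{0,k}\circ\varphi_t-u_{0,k}\big].
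\end{align*}
The term in square brackets is nonnegative, and it equals $2\nu_k(p)t$ in $B_{e^{-t}}(p)$. Consequently $z_k^t$ extends smoothly across $Z$, is jointly continuous in $(t,x)$, and is nonnegative for large $t$. Let
\[
\tau=\min\{t\ge0: z_1^t\ge0\text{ and }z_2^t\ge0\text{ in }\Omega\}.
\]
We must show that $\tau=0$.

Write $\lambda=e^\tau$, $W_k=w_k\circ\varphi_\tau+\tau$ and $z_k=W_k-u_k\ge0$. On $\Omega\setminus Z$ put
\[
E_k=\Delta(w_k\circ\varphi_\tau)-\lambda^2(\Delta w_k)\circ\varphi_\tau .
\]
By \eqref{main}, and since $u_j\le W_j$ and $u_i\le0$, we have on $\Omega\setminus Z$
\[
-\e^2\Delta W_i=e^{W_j}(\lambda-e^{W_i})-\e^2E_i,\qquad
-\e^2\Delta u_i\le e^{W_j}(1-e^{u_i}).
\]
Since $W_1,W_2\le\tau$, we also have $e^{W_j}(e^{W_i}-e^{u_i})\le e^{W_1+W_2}z_i\le\lambda^2z_i$. Subtracting, we obtain
\begin{equation}\label{key}
-\e^2\Delta z_i+\lambda^2z_i\ge(\lambda-1)e^{W_j}-\e^2E_i\quad\text{in }\Omega\setminus Z,\quad i=1,2 .
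\end{equation}

Suppose that $\tau>0$. By minimality there are an index $i$, times $t_n\uparrow\tau$ and points $x_n$ with $z_i^{t_n}(x_n)<0$. The points $x_n$ stay in a compact set, because on $\R^2$ we have $z_i^t=t+w_i-u_i$ in $\Omega_2$, and $w_i-u_i\to0$ at infinity. Hence $z_i(x_0)=0$ at some point $x_0$. Let $y_0=\varphi_\tau(x_0)$. There are two cases.

\medskip
\noindent\textit{Case 1: $y_0\in B_1(p)$ for some $p\in Z$.}
By \eqref{dil}, $x_0$ lies in $D=B_{e^{-\tau}}(p)$, and $E_i=0$ in $D\setminus\{p\}$. By \eqref{key}, the smooth function $-\e^2\Delta z_i+\lambda^2z_i$ is positive in $D\setminus\{p\}$, hence nonnegative in $D$. As $z_i\ge0$ and $z_i(x_0)=0$, the strong maximum principle gives $z_i\equiv0$ in $D$. This contradicts the positivity just noted.

\medskip
\noindent\textit{Case 2: $y_0\in\Omega_1$.}
Then $x_0\notin Z$, and \eqref{neg} and \eqref{good} give
\[
\tau=u_i(x_0)-w_i(y_0)\le1,\qquad e^{W_j(x_0)}\ge e^{-1}.
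\]
In Euclidean coordinates, the chain rule gives
\[
E_i=\sum_{\alpha,\beta=1}^2\big(\nabla\varphi_\tau^\alpha\cdot\nabla\varphi_\tau^\beta-e^{2\tau}\delta_{\alpha\beta}\big)\,(\partial_{\alpha\beta}w_i)\circ\varphi_\tau
+\sum_{\alpha=1}^2\Delta\varphi_\tau^\alpha\,(\partial_\alpha w_i)\circ\varphi_\tau .
\]
The coefficients of the derivatives of $w_i$ are smooth in $(\tau,x)$ and vanish at $\tau=0$. The flow is the same in each disc $B_3(p)$ and is the identity on $\Omega_2$. So for $\tau\le1$ these coefficients are bounded by $\tau$ times a constant depending only on the fixed function $\chi$. By \eqref{good}, $|E_i(x_0)|\le C\tau$. Since $z_i$ attains its minimum $0$ at $x_0$ and $\lambda-1\ge\tau$, inequality \eqref{key} yields
\[
0\ge-\e^2\Delta z_i(x_0)\ge\tau\,(e^{-1}-C\e^2).
\]
This is impossible once $\e_1$ is so small that $C\e_1^2\le e^{-1}$.

\medskip
Thus $\tau=0$, that is, $u_i\le w_i$ for $i=1,2$.
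\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
For small $\e$, Lemma \ref{exist} provides a solution $w=w_\e$ satisfying \eqref{T}. By Proposition \ref{comp}, any two such solutions lie below each other, so $w$ is the only one. By Lemma \ref{C2}, $w_\e\to(0,0)$ locally uniformly in $\T^2\setminus Z$, so this family is topological. Any topological family satisfies \eqref{T} for small $\e$, and then equals $w_\e$.

Let $u$ be any solution. By Proposition \ref{comp}, $z_k=w_k-u_k\ge0$ for $k=1,2$, and it remains to prove strict inequality when $u\ne w$. Inequality \eqref{key} with $\tau=0$ reads $-\e^2\Delta z_i+z_i\ge0$. If $z_i$ vanishes somewhere, then $z_i\equiv0$ by the strong maximum principle. The equations for $w_j$ and $u_j$ then give
\[
\e^2\Delta z_j=e^{u_i}(e^{w_j}-e^{u_j})\ge0 .
\]
Integrating over $\T^2$ shows that $w_j=u_j$, so $u=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
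For small $\e$, a topological solution exists by Lemma \ref{exist}. Proposition \ref{comp} applies to any two topological solutions in either order, so they coincide.
\end{proof}

\begin{remark}\label{rem}
Undoing the scaling made in Section 2, we see that Proposition \ref{comp} holds for $\e<\e_1r$ whenever discs of radius $3r$ are embedded in $\Omega$ and those centred at distinct vortex points are disjoint. If $\Omega=\R^2$ and $Z=\{0\}$, then $r$ is arbitrary. In that case the topological solution is unique for every $\e>0$, and hence radial. This recovers the uniqueness assertion of Theorem A.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BG}
L.~Boccardo and T.~Gallou\"et.
Non-linear elliptic and parabolic equations involving measure data.
{\em J. Funct. Anal.}, 87:149--169, 1989.

\bibitem{CY}
L.~Caffarelli and Y.~Yang.
Vortex condensation in the Chern--Simons Higgs model: an existence theorem.
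{\em Comm. Math. Phys.}, 168(2):321--336, 1995.

\bibitem{CFL}
H.~Chan, C.-C.~Fu, and C.-S.~Lin.
Non-topological multi-vortex solutions to the self-dual Chern--Simons--Higgs equation.
{\em Comm. Math. Phys.}, 231(2):189--221, 2002.

\bibitem{CC}
Z.-Y.~Chen and J.-L.~Chern.
Topological multivortex solutions for the Chern--Simons system with two Higgs particles.
{\em Comm. Partial Differential Equations}, 41(4):705--731, 2016.

\bibitem{CCL}
J.-L.~Chern, Z.-Y.~Chen, and C.-S.~Lin.
Uniqueness of topological solutions and the structure of solutions for the Chern--Simons system with two Higgs particles.
{\em Comm. Math. Phys.}, 296(2):323--351, 2010.

\bibitem{C}
K.~Choe.
Uniqueness of the topological multivortex solution in the self-dual Chern--Simons theory.
{\em J. Math. Phys.}, 46(1):012305, 2005.

\bibitem{GT}
D.~Gilbarg and N.~Trudinger.
{\em Elliptic partial differential equations of second order}.
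Classics in Mathematics. Springer-Verlag, Berlin, 2001.

\bibitem{HL}
G.~Huang and C.-S.~Lin.
Uniqueness of topological solutions of self-dual Chern--Simons equation with collapsing vortices.
arXiv:1412.8317, 2014.

\bibitem{HLL}
H.-Y.~Huang, Y.~Lee, and C.-S.~Lin.
Uniqueness of topological multi-vortex solutions for a skew-symmetric Chern--Simons system.
{\em J. Math. Phys.}, 56(4), 2015. doi:10.1063/1.4916290; arXiv:1408.6574.

\bibitem{KLKLM}
C.~Kim, C.~Lee, P.~Ko, B.-H.~Lee, and H.~Min.
Schr\"odinger fields on the plane with $[U(1)]^N$ Chern--Simons interactions and generalized self-dual solitons.
{\em Phys. Rev. D}, 48:1821--1840, 1993.

\bibitem{LPY}
C.-S.~Lin, A.~Ponce, and Y.~Yang.
A system of elliptic equations arising in Chern--Simons field theory.
{\em J. Funct. Anal.}, 247(2):289--350, 2007.

\bibitem{LP}
C.-S.~Lin and J.~Prajapat.
Vortex condensates for relativistic abelian Chern--Simons model with two Higgs scalar fields and two gauge fields on a torus.
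{\em Comm. Math. Phys.}, 288(1):311--347, 2009.

\bibitem{M}
A.~McNabb.
Strong comparison theorems for elliptic equations of second order.
{\em J. Math. Mech.}, 10:431--440, 1961.

\bibitem{S}
D.~H.~Sattinger.
{\em Topics in stability and bifurcation theory}.
Lecture Notes in Mathematics 309. Springer-Verlag, Berlin, 1973.

\bibitem{Ta}
G.~Tarantello.
Uniqueness of selfdual periodic Chern--Simons vortices of topological-type.
{\em Calc. Var. Partial Differential Equations}, 29(2):191--217, 2007.

\end{thebibliography}

\end{document}
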